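# A short proof of the Feola–Procesi KAM theorem by reduction to a semilinear equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Feola and Procesi constructed analytic, linearly stable quasi-periodic solutions of fully nonlinear reversible Schrödinger equations on the circle. We give a short, self-contained proof of their theorem. One explicit change of the unknown, of space and of time turns the equation into a semilinear one with a bounded analytic nonlinearity. This change involves no small divisors, and an elementary KAM iteration then finishes the proof. The argument also weakens the non-degeneracy assumptions and corrects the condition for invertibility of the frequency matrix.

## 1. Introduction

### 1.1 The equation

We consider

$$u_t=F[u]:=F(u,u_x,u_{xx}),\qquad F(\eta)=-\mathrm i\,(\eta_2+f(\eta)),\qquad x\in\mathbb T=\mathbb R/2\pi\mathbb Z. \tag{1}$$

The function $f$ is real analytic near $0\in\mathbb C^3$ and vanishes there to order three. As in [FP], we assume:

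- **(H1)** $f(-\eta_0,\eta_1,-\eta_2)=-f(\eta)$;
- **(H2)** $f(\bar\eta)=\overline{f(\eta)}$;
- **(H3)** $f(e^{\mathrm it}\eta)=e^{\mathrm it}f(\eta)$ for $t\in\mathbb R$;
- **(H4)** the Wirtinger derivative $\partial_{\eta_2}f$ is real.

As in [FP], the phase space consists of the odd functions $u=\sum_{j\ge1}u_j\sin jx$.

We have $f=f^{(3)}+O(|\eta|^5)$. Conditions (H1)–(H3) allow ten cubic monomials, and (H4) ties two of them together:

$$\begin{aligned}f^{(3)}[u]={}&a_1|u|^2u+a_2|u|^2u_{xx}+a_3|u_x|^2u+a_4|u_x|^2u_{xx}+a_5|u_{xx}|^2u_{xx}\\&+a_6u^2\bar u_{xx}+a_7u_x^2\bar u+a_8u_x^2\bar u_{xx}+a_9\,(2|u_{xx}|^2u+u_{xx}^2\bar u),\end{aligned}$$

with real coefficients. The setting of [FP] is $a_9=0$. Define the polynomials

$$\begin{aligned}p(X)&=a_1+(a_3-a_2-a_6-a_7)X+(a_8-a_4+3a_9)X^2-a_5X^3,\\ b_0(Y)&=2a_1+(a_3-a_2-2a_6)Y+2a_9Y^2,\\ b_1(Y)&=-a_2+(4a_9-a_4)Y-2a_5Y^2,\\ B(X,Y)&=b_0(Y)+Xb_1(Y).\end{aligned}$$

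For a set $S$ of $d$ positive integers, put

$$M_{jk}=\tfrac14p(j^2)\,\delta_{jk}-\tfrac12B(j^2,k^2),\qquad j,k\in S.$$

### 1.2 Previous results

KAM theory for the semilinear Schrödinger equation is classical [KP, Pö]; see [ZGY] for reversible equations with one derivative. Baldi, Berti and Montalto [BBM1, BBM2] obtained quasi-periodic solutions of Sobolev regularity for quasi-linear KdV equations. Feola and Procesi [FP15] did the same for the forced version of (1).

The main theorem of [FP] treats the autonomous equation (1) in the analytic class. It assumes that $d>2$, that the nonzero vector $(a_1,\dots,a_8)$ avoids three "resonant" families, and that $S$ avoids the zeros of a nontrivial polynomial. The first resonant family is exactly $p\equiv0$. The conclusion is a Cantor family of small, analytic, linearly stable quasi-periodic solutions, with an invertible frequency–amplitude matrix.

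As far as I know, the proof in [FP] is the only one. It uses the abstract KAM theorem for tame vector fields of [CFP]. At every step it regularizes the linearized operator by new diffeomorphisms, and then inverts it by a second KAM iteration. Each diffeomorphism costs analyticity, and these losses must be summed. Later related works concern other equations: a forced Airy equation in [CMP], forced hyperbolic systems in [AS], and quasi-linear Schrödinger equations with at most as many frequencies as space dimensions in [YY].

### 1.3 Results

Let $H^s_{\rm odd}$ be the Sobolev space of odd functions. Let $H^s_\perp$ be its subspace where $u_j=0$ for $j\in S$.

**Theorem 1.** *Assume (H1)–(H4). Let $S$ be a set of $d\ge1$ positive integers with $p(j^2)\neq0$ for all $j\in S$. Fix $\sigma>0$ and a sufficiently large integer $s$. There are $\varepsilon_0,C>0$ such that for $0<\varepsilon<\varepsilon_0$ there is a Cantor set*

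$$\mathcal C_\varepsilon\subset\varepsilon^2[\tfrac12,\tfrac32]^d,\qquad \varepsilon^{-2d}|\mathcal C_\varepsilon|\ge1-C\varepsilon^{1/2},$$

*with the following properties for every $\xi\in\mathcal C_\varepsilon$.*

**(a)** *Equation (1) has a solution $u=v(\omega^\infty t,x)$, where $\varphi\mapsto v(\varphi,\cdot)$ is an embedding of $\mathbb T^d$. The function $v$ is holomorphic for $|\operatorname{Im}\varphi_j|,|\operatorname{Im}x|<\sigma$, and uniformly there*

$$v=\sum_{j\in S}\sqrt{\xi_j}\,e^{\mathrm i\varphi_j}\sin jx+O(\varepsilon^{3/2}),\qquad \omega_j^\infty=j^2+(M\xi)_j+O(\varepsilon^3).$$

*For real arguments, $v(\varphi,x)=-v(\varphi,-x)=\overline{v(-\varphi,x)}$.*

**(b)** *The solution is linearly stable. Precisely, there are real-linear isomorphisms $\mathcal T(\varphi):\mathbb R^d\times\mathbb R^d\times H^s_\perp\to H^s_{\rm odd}$, strongly continuous in $\varphi\in\mathbb T^d$ and uniformly bounded together with their inverses, such that $h=\mathcal T(\omega^\infty t)(\vartheta,I,z)$ turns the linearized equation $h_t=dF[u]h$ into*

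$$\dot\vartheta=\mathcal K(\omega^\infty t)(I,z),\qquad \dot I=0,\qquad \dot z_j=\mathrm i\Omega_j^\infty z_j .$$

*Here $\Omega_j^\infty\in\mathbb R$, and the operators $\mathcal K(\varphi)$ are uniformly bounded.*

**(c)** *If $\det M\ne0$, then $\omega^\infty$ is Diophantine.*

Part (b) is the usual meaning of linear stability for KAM tori; see [BBM2]. Parts (a) and (b) do not require $M$ to be invertible. That question is purely algebraic.

**Proposition 2.** *Let $d\ge2$ and $p\not\equiv0$. Then $\det M$ is a nonzero polynomial in the sites, except precisely when*

$$p(X)\equiv2d\,B(X,X)\quad\text{and}\quad b_0,b_1\text{ are linearly dependent.}\tag{E}$$

These two statements give the main theorem of [FP]. Non-resonance in the sense of [FP] implies $p\not\equiv0$, and the genericity polynomial is $\det M\cdot\prod_{j\in S}p(j^2)$. Two points in the original statement need correction.

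1. The measure bound is printed in [FP] with "$\le$". The intended bound, addressed in the measure estimates there, is a lower bound. The printed one follows by shrinking the set.
2. Some coefficients that are non-resonant in the sense of [FP] satisfy (E). For them the assertion that the frequency matrix is invertible is false, as Section 6 shows. All the other conclusions still hold by Theorem 1, with genericity polynomial $\prod_{j\in S}p(j^2)$.

We do not discuss the companion theorem of [FP] on finitely differentiable nonlinearities.

### 1.4 What is new

The main new step is Proposition 3: *up to a change of time, (1) is exactly conjugate to a semilinear equation.* The conjugacy involves a composition, so it is not smooth on any fixed function space. Nevertheless, the transformed nonlinearity is analytic and loses no derivatives.

The space variable is therefore changed only once, before any iteration. No tame estimates, pseudo-differential calculus, quintic normal form or inner reducibility scheme are needed. We use only Fourier series, Cauchy estimates and the analytic implicit function theorem. Theorem 1 also covers $d=1,2$ and the second and third resonant families of [FP], and its condition on $S$ is explicit.

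The ingredients have precedents. Analogous transformations are applied to linearized operators in [IPT, BBM1, FP15]. Solution-dependent coordinates of arclength type appear in [HLS, HM], and nonlinear gauge transformations in [HO]. Reducing the nonlinear equation, rather than its linearization, is also the aim of the paradifferential method of [AS]. Sections 3 and 4 follow the classical ideas of [Mo, KP, Pö], with full proofs.

## 2. Reduction to a semilinear equation

### 2.1 Conventions

Let $H^{\sigma,s}$ be the space of functions $\mathbb T\to\mathbb C$ with

$$\|u\|^2=\sum_k e^{2\sigma|k|}(1+|k|)^{2s}|\hat u_k|^2<\infty,$$

and let $H^s=H^{0,s}$. For $s\ge1$ it is a Banach algebra, stable under conjugation. We regard it as a real space, and "analytic" means real analytic.

We write $\langle\cdot\rangle$ for the mean value and $\partial$ for the space derivative. The function $\partial^{-1}u$ is the zero-mean primitive of $u-\langle u\rangle$. We put $L=-\mathrm i\partial^2$.

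A map $G$ belongs to $\mathcal A^k$ if, for every $\sigma\ge0$ and every large $s$, it is analytic from a neighbourhood of $0$ in $H^{\sigma,s}_{\rm odd}$ to $H^{\sigma,s+k}$. Matrix values are allowed. Thus $G$ gains $k$ derivatives. We use three rules.

- **(R1)** $\mathcal A^k$ is stable under sums, products and substitution into analytic functions. The operators $\partial^{\pm1}$ map $\mathcal A^k$ to $\mathcal A^{k\mp1}$. Mean values belong to every $\mathcal A^k$.
- **(R2)** If $G\in\mathcal A^k$ and $V\in\mathcal A^{-2}$ has odd values, then $dG\,V\in\mathcal A^{k-2}$. Indeed, $G$ is analytic on $H^{\sigma,s-2}_{\rm odd}$.
- **(R3)** A map in $\mathcal A^0$ with odd values that is tangent to the identity at $0$ has a local inverse in $\mathcal A^0$.

We call $u$ *small* if it is smooth, odd, and small in a Sobolev norm of sufficiently high order. Compositions of such functions can be differentiated with respect to parameters by the ordinary chain rule.

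Let $O(2)$ act on $\mathbb C$ by rotations and conjugation. Then (H2) and (H3) say that $F(g\eta)=(\det g)\,gF(\eta)$ for $g\in O(2)$.

### 2.2 The reduction

**Proposition 3.** *There are a map $u\mapsto w=\Gamma(u)$, defined for small $u$ and tangent to the identity, a map $N\in\mathcal A^0$ with odd values, and a real scalar $m\in\mathcal A^0$, such that*

$$d\Gamma(u)\,F[u]=m(w)\,\big(Lw+N(w)\big).\tag{2}$$

*Moreover:*

1. *For each large $s$ and small $u$, $d\Gamma(u)$ is an isomorphism of $H^s_{\rm odd}$, with uniform bounds.*
2. *Every $w$ near $0$ in $H^{\sigma,s}_{\rm odd}$, $\sigma>0$, equals $\Gamma(U_0\circ\chi^{-1})$. Here $U_0=w+O(w^3)$ and $\chi-\mathrm{id}=O(w^2)$ belong to $\mathcal A^{-2}$ as functions of $w$, and $\chi$ is an odd diffeomorphism of $\mathbb T$.*
3. *$\Gamma$ and $U_0$ commute with $O(2)$, while $m$ and $\chi$ are invariant, and $N(gw)=(\det g)\,gN(w)$.*
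4. *$N=O(w^3)$ and $m=1+\langle\partial_{\eta_2}f^{(3)}[w]\rangle+O(w^4)$.*

**Proof.**

*Step 1: the principal coefficient.* Let $F_k=\partial F/\partial\eta_k$, a real $2\times2$ matrix. We have

$$F_2h=-\mathrm i(\alpha h+\beta\bar h),\qquad \alpha=1+\partial_{\eta_2}f,\quad \beta=\partial_{\bar\eta_2}f.$$

Since $\alpha$ is real, $F_2^2=-\lambda^2$ with $\lambda=(\alpha^2-|\beta|^2)^{1/2}$. Put

$$J=F_2/\lambda,\qquad J_0=-\mathrm i,\qquad Q=\tfrac12(1-J_0J).$$

Then $J^2=J_0^2=-1$. Hence $QJ=J_0Q$, and $Q=1$ at $\eta=0$. By (H1), along an odd function $u$ the coefficients $F_2,\lambda,Q$ are even and $F_1$ is odd.

*Step 2: the new coordinate and unknown.* For small $u$ define

$$\psi(x)=\frac{\int_0^x\lambda[u]^{-1/2}}{\langle\lambda[u]^{-1/2}\rangle},\qquad \chi=\psi^{-1},\qquad U_k=(\partial_x^ku)\circ\chi,\qquad W=\Gamma_0(u):=U_4 .$$

From now on $\lambda,F_k,J,Q$ are evaluated at $(U_0,U_1,U_2)$. The derivative $\rho=\partial\chi$ is proportional to $\lambda^{1/2}$ and has mean one. Therefore

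$$\partial U_k=\rho\,U_{k+1}\quad(0\le k\le3),\qquad \rho=\lambda^{1/2}/\langle\lambda^{1/2}\rangle.\tag{3}$$

The key point is that (3) involves no composition with $\chi$. Given $U_4=W\in H^{\sigma,s}_{\rm odd}$, regard it as an equation for $U_0,\dots,U_3\in H^{\sigma,s+1}$, with parities odd, even, odd, even. It is an analytic equation with values in four copies of $H^{\sigma,s}$, of the opposite parities. Its linearization at zero is

$$(U_0,\dots,U_3)\mapsto(\partial U_0-U_1,\ \partial U_1-U_2,\ \partial U_2-U_3,\ \partial U_3).$$

This is an isomorphism. On nonzero Fourier modes it is triangular with diagonal $\partial$, and the means of the first and third components determine the means of $U_1$ and $U_3$.

By the implicit function theorem, $U_0,\dots,U_3$ are functions of $W$ of class $\mathcal A^1$. Using (3) once more,

$$U_3\in\mathcal A^1,\qquad U_0,U_1,U_2,\ \rho,\ F_k,\ J,\ Q\in\mathcal A^2 .$$

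Conversely, given $W$, solve (3) and set $\chi(y)=\int_0^y\rho$ and $u=U_0\circ\chi^{-1}$. Then (3) gives $(\partial_x^ku)\circ\chi=U_k$, and $\partial_x\chi^{-1}$ is proportional to $\lambda[u]^{-1/2}$. So $\Gamma_0(u)=W$.

*Step 3: the equation for $W$.* Vary $u$ in an odd direction $h$. From $W\circ\psi=\partial_x^4u$ we get

$$\delta W=(\partial_x^4h)\circ\chi-(\delta\psi\circ\chi)\,\partial W.$$

The function $\delta\psi\circ\chi$ is odd and periodic. Its derivative is $(\delta\log\psi_x)\circ\chi$, which equals $-\frac12(\delta\log\lambda[u])\circ\chi$ up to a constant. Thus

$$d\Gamma_0(u)h=(\partial_x^4h)\circ\chi+\tfrac12\,\partial^{-1}\big((\delta\log\lambda[u])\circ\chi\big)\,\partial W.\tag{4}$$

The first term is an isomorphism $H^{s+4}_{\rm odd}\to H^s_{\rm odd}$. The second involves only two derivatives of $h$ and has small norm when $u$ is small. So $d\Gamma_0(u)$ is an isomorphism.

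Now take $h=F[u]$. Then $(\delta\log\lambda[u])\circ\chi=R_1$, and the chain rule gives

$$(\partial_x^4F[u])\circ\chi=F_2U_6+(F_1+4\rho^{-1}\partial F_2)\,U_5+R_0 .$$

Here $R_0$ and $R_1$ are analytic functions of $U_0,\dots,U_4$, so they lie in $\mathcal A^0$. The function $R_1$ is even. Substitute

$$U_5=\rho^{-1}\partial W,\qquad U_6=\rho^{-2}\partial^2W-\rho^{-3}(\partial\rho)\,\partial W.$$

By (3), the factor $m:=\lambda\rho^{-2}=\langle\lambda^{1/2}\rangle^2$ does not depend on the space variable. We obtain

$$d\Gamma_0(u)F[u]=m\,V(W),\qquad V=J\partial^2W+A\,\partial W+R_0/m,$$

where

$$mA=\rho^{-1}F_1+4\rho^{-2}\partial F_2-\rho^{-3}(\partial\rho)F_2+\tfrac12\partial^{-1}R_1 .$$

The matrix $A$ belongs to $\mathcal A^1$ and is odd in the space variable.

*Step 4: removing the remaining derivatives.* Write $\dot G=dG\,V$, and write $\equiv$ for equality modulo $\mathcal A^0$. By (R2), a dot costs two derivatives. In particular, $\dot G\equiv\partial^2G\equiv0$ when $G\in\mathcal A^2$.

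First put $Z_1=QW$. Since $Q\in\mathcal A^2$ and $QJ=J_0Q$,

$$\dot Z_1\equiv LZ_1+(QA-2J_0\partial Q)Q^{-1}\partial Z_1=:LZ_1+A_+\partial Z_1+A_-\partial\bar Z_1 .$$

The complex functions $A_\pm$ are odd and belong to $\mathcal A^1$.

Next put $q=\frac{\mathrm i}2\partial^{-1}A_+\in\mathcal A^2$ and $Z_2=e^qZ_1$. The function $q$ is even. Since $A_+$ has mean zero, $A_++2\mathrm i\partial q=0$. Hence

$$\dot Z_2\equiv LZ_2+(A_++2\mathrm i\partial q)\,\partial Z_2+c\,\partial\bar Z_2=LZ_2+c\,\partial\bar Z_2,$$

where $c=e^{q-\bar q}A_-\in\mathcal A^1$ is odd.

Finally put $T=\frac{\mathrm i}2\partial^{-1}(c\bar Z_2)$, which is odd and lies in $\mathcal A^1$. Both $\dot c$ and $\dot Z_2-LZ_2$ lie in $\mathcal A^{-1}$. Therefore

$$\dot T\equiv\tfrac{\mathrm i}2\partial^{-1}(\mathrm ic\,\partial^2\bar Z_2)\equiv-\tfrac12c\,\partial\bar Z_2,\qquad LT\equiv\tfrac12c\,\partial\bar Z_2 .$$

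It follows that $Z=Z_2+T$ satisfies $\dot Z\equiv LZ$.

The map $W\mapsto Z$ lies in $\mathcal A^0$ and is tangent to the identity. By (R3), $\dot Z-LZ$ is of class $\mathcal A^0$ as a function of $Z$. Set $\Gamma(u)=w=\partial^{-4}Z$. This proves (2), item 1, and the representation in item 2.

*Step 5: symmetries and expansions.* Replace $u$ by $gu$. Then $\lambda,\chi,m$ are unchanged, and

$$U_k\mapsto gU_k,\qquad Q\mapsto gQg^{-1},\qquad A\mapsto(\det g)\,gAg^{-1}.$$

For $g=e^{\mathrm it}$ this gives $(A_+,A_-)\mapsto(A_+,e^{2\mathrm it}A_-)$. For conjugation it gives $A_\pm\mapsto-\bar A_\pm$. In both cases $Z_1,Z_2,T$ are transformed by $g$. Together with (2), this proves item 3.

Taking $g=-1$ shows that $\Gamma,U_k,N$ have only odd-degree Taylor terms, and $m,\chi$ only even-degree ones. The linear part of $U_k$ is $\partial^kw$, and that of $V$ is $LW$. Also $\lambda=1+\partial_{\eta_2}f^{(3)}+O(|\eta|^4)$. The expansions in items 2 and 4 follow. ∎

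For any smooth curve of small functions, with $w=\Gamma(u)$, identity (2) gives

$$w_t-m(w)\big(Lw+N(w)\big)=d\Gamma(u)\,\big(u_t-F[u]\big).\tag{5}$$

By items 1 and 2, every small analytic solution of

$$w_t=m(w)\big(Lw+N(w)\big)\tag{6}$$

therefore yields a solution of (1). Differentiating (5) at a solution shows that $d\Gamma(u)$ conjugates the two linearized equations.

## 3. The cubic normal form

**Lemma 4.** *There is an $O(2)$-equivariant change of variable $w\mapsto w+O(w^3)$ in $\mathcal A^0$ that turns (6) into $w_t=m(w)\mathcal Y(w)$, where*

$$\mathcal Y_j=\mathrm i\Big(j^2+\tfrac14p(j^2)|w_j|^2-\tfrac12\sum_kb_0(k^2)|w_k|^2\Big)w_j+R_j(w),\tag{7}$$

$$m=1-\tfrac12\sum_kb_1(k^2)|w_k|^2+O(w^4).\tag{8}$$

*Here $R\in\mathcal A^0$ and $R=O(w^5)$.*

**Proof.** The group $e^{tL}$ is isometric and $2\pi$-periodic. For a cubic map $G$, let $G^t=e^{-tL}\circ G\circ e^{tL}$, and let $G^{\rm av}$ be the average of $G^t$ over a period. Put

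$$\mathcal LG(w)=\tfrac d{dt}\big|_{t=0}G^t(w)=dG(w)Lw-LG(w).$$

By periodicity, $(\mathcal LG)^{\rm av}=0$. Let $N_3$ be the cubic part of $N$, and set

$$\Lambda=\frac1{2\pi}\int_0^{2\pi}(t-\pi)\,N_3^t\,dt\in\mathcal A^0 .$$

Integration by parts gives $\mathcal L\Lambda=N_3-N_3^{\rm av}$. The map $\Lambda$ commutes with rotations, and the substitution $t\mapsto2\pi-t$ shows that it commutes with conjugation. In the variable $w-\Lambda(w)$, the field $L+N$ becomes $L+N_3^{\rm av}+R$ with $R$ as stated.

The quadratic part $m_2$ of $m$ is unchanged. By Proposition 3,

$$m_2=\big\langle a_2|w|^2+a_4|w_x|^2+2a_5|w_{xx}|^2+4a_9\operatorname{Re}(w\bar w_{xx})\big\rangle=-\tfrac12\sum_kb_1(k^2)|w_k|^2 .$$

This proves (8).

To find $N_3^{\rm av}$, let $\Gamma_3$ be the cubic part of $\Gamma$. On trigonometric polynomials, the cubic terms of (2) read

$$-\mathrm if^{(3)}+\mathcal L\Gamma_3=N_3+m_2L .$$

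Averaging removes $\Gamma_3$:

$$N_3^{\rm av}=-\mathrm i\,(f^{(3)})^{\rm av}-m_2L.\tag{9}$$

A monomial $w_{j_1}\bar w_{j_2}w_{j_3}\sin jx$ occurs in $f^{(3)}$ only if $j=j_1-j_2+j_3$ after suitable changes of sign of the indices. It survives averaging only if

$$0=j^2-j_1^2+j_2^2-j_3^2=2(j_2-j_1)(j_2-j_3).$$

So only the monomials $|w_k|^2w_j\sin jx$ survive. To compute their coefficients, write $s_j=\sin jx$ and $c_j=\cos jx$, and use

$$\langle s_j^2s_k^2\rangle=\tfrac14+\tfrac18\delta_{jk},\qquad\langle s_j^2c_k^2\rangle=\tfrac14-\tfrac18\delta_{jk},\qquad\langle s_jc_js_kc_k\rangle=\tfrac18\delta_{jk}.$$

With $X=j^2$ and $Y=k^2$, the results are as follows.

| term | twice the coefficient, $k\ne j$ | four times the coefficient, $k=j$ |
|---|---|---|
| $a_1$ | $2$ | $3$ |
| $a_2$ | $-X-Y$ | $-3X$ |
| $a_3$ | $Y$ | $X$ |
| $a_4$ | $-XY$ | $-X^2$ |
| $a_5$ | $-2XY^2$ | $-3X^3$ |
| $a_6$ | $-2Y$ | $-3X$ |
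| $a_7$ | $0$ | $X$ |
| $a_8$ | $0$ | $-X^2$ |
| $a_9$ | $4XY+2Y^2$ | $9X^2$ |

Weighted by $a_1,\dots,a_9$, the two columns sum to $B(X,Y)$ and $2B(X,X)-p(X)$. Hence

$$(f^{(3)})^{\rm av}_j=\Big(\tfrac12\sum_kB(j^2,k^2)|w_k|^2-\tfrac14p(j^2)|w_j|^2\Big)w_j .$$

In (9) the terms containing $j^2b_1(k^2)$ cancel, and (7) follows. ∎

## 4. A KAM theorem for bounded perturbations

### 4.1 Statement

Let $E$ be the complex Hilbert space of vectors $\zeta=(I,z,\tilde z)$, where $I\in\mathbb C^d$ and

$$\|\zeta\|^2=\sum_{j\in S}|I_j|^2+\sum_{j\notin S}\mathsf w_j^2\,(|z_j|^2+|\tilde z_j|^2).$$

The weights $\mathsf w_j>0$ are arbitrary. Denote the coordinates by $\zeta_\alpha$. Put $k_\alpha=0,\ j^2,\ -j^2$ for the coordinates $I_j,\ z_j,\ \tilde z_j$ respectively. Let $E_2$ be the domain of $\operatorname{diag}(k_\alpha)$, with the graph norm.

**Norms.** We consider holomorphic vector fields $P=(P^\theta,P^\zeta)$, periodic in $\theta\in\mathbb C^d$, on

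$$D(\sigma,r)=\{|\operatorname{Im}\theta|_\infty<\sigma,\ \|\zeta\|<r\}.$$

They depend on a parameter $\nu$ in a compact set $\mathcal O\subset[-K,K]^d$. Fix $0<\gamma\le1$. The norm of a parameter-dependent object always means its supremum over $\nu$ plus $\gamma$ times its Lipschitz constant in $\nu$. With this convention, $\|P\|_{\sigma,r}$ is the norm obtained from

$$\sup_{D(\sigma,r)}\max\big(|P^\theta|_\infty,\ \|P^\zeta\|/r\big).$$

For $\ell\in\mathbb Z^d$ we write $|\ell|=\sum|\ell_j|$.

**Symmetries.** A point is *real* if $\theta,I$ are real and $\tilde z=\bar z$. With $\mathbf 1=(1,\dots,1)$, put

$$\mathcal R_t(\theta,\zeta)=(\theta+t\mathbf 1,I,e^{\mathrm it}z,e^{-\mathrm it}\tilde z),\qquad\mathcal S(\theta,\zeta)=(-\theta,I,\tilde z,z).$$

A field is *admissible* if it is tangent to the real points, is invariant under $\mathcal R_t$, and satisfies $P\circ\mathcal S=-\mathcal SP$. A map is *symmetric* if it preserves the real points and commutes with $\mathcal R_t$ and $\mathcal S$.

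**Affine fields.** A field is *affine* if it has the form $G=(G^0(\theta),\,G^1(\theta)+G^2(\theta)\zeta)$. The affine part of $P$ is

$$\Pi P=(P^0,P^1+P^2\zeta):=\big(P^\theta(\theta,0),\ P^\zeta(\theta,0)+d_\zeta P^\zeta(\theta,0)\zeta\big).$$

A *normal form* is a field $\mathcal N=(\omega,\mathrm i\Omega\zeta)$, where $\omega\in\mathbb R^d$ and $\Omega$ is real and diagonal, with entries $0,\Omega_j,-\Omega_j$ on $I_j,z_j,\tilde z_j$. It is admissible. We write $|\mathcal N|$ for the supremum of the norms of the numbers $\omega_j$ and $\Omega_j$. Let $\mathcal N_0$ be the normal form with $\omega=\nu$ and $\Omega_j=j^2$.

**Theorem 5.** *There are $\delta,C>0$, depending only on $d$ and $K$, with the following property. Let $\sigma>0$, and let $P$ be admissible with $\|P\|_{\sigma+1,1}\le\mu\le\delta\gamma$. Then there is a compact set $\mathcal O_*\subset\mathcal O$ with*

$$|\mathcal O\setminus\mathcal O_*|\le C\gamma\,(\operatorname{diam}\mathcal O)^{d-1},$$

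*and for $\nu\in\mathcal O_*$ there are a normal form $\mathcal N_*$ and a symmetric map $\Phi=\mathrm{id}+G$, with $G$ affine, such that*

$$\Pi\,\Phi^*(\mathcal N_0+P)=\mathcal N_*,\qquad|\mathcal N_*-\mathcal N_0|\le2\mu,\qquad|\omega_*\cdot\ell|\ge\tfrac14\gamma|\ell|^{-d-2}\quad(\ell\ne0).$$

*For each $\nu$, the coefficients of $G$ are holomorphic and bounded by $C\mu/\gamma$ on $|\operatorname{Im}\theta|_\infty<\sigma$, with respect to both $E$ and $E_2$.*

*If the hypothesis holds for two systems of weights, one dominating the other, the same $\mathcal O_*,\mathcal N_*,\Phi$ serve for both.*

### 4.2 Proof

We first describe one step of the iteration. Let $|\mathcal N-\mathcal N_0|\le2\delta\gamma$ on a compact subset of $\mathcal O$. Let $P$ be admissible with $\|P\|_{\sigma,r}\le\mu$, where $r\le1$. Let $0<h\le\frac14$ with $2h<\sigma$.

*Step 1: the divisors.* Put $\Delta_{\ell\alpha\beta}=\omega\cdot\ell-\Omega_\alpha+\Omega_\beta$. Since some $\Omega_\alpha$ vanish, these numbers include $\omega\cdot\ell$ and $\omega\cdot\ell-\Omega_\alpha$. Keep only the parameters for which

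$$|\Delta_{\ell\alpha\beta}|\ge\gamma h\,|\ell|^{-d-2}\qquad\text{for all }\ell\ne0\text{ and all }\alpha,\beta.\tag{10}$$

If $|k_\alpha-k_\beta|>4(K+1)|\ell|$, then $|\Delta_{\ell\alpha\beta}|\ge\frac12|k_\alpha-k_\beta|$ automatically, also when $\ell=0$. If $k_\alpha=k_\beta$, the divisor is $\omega\cdot\ell$. Since $|j^2-j'^2|\ge j+j'$ for $j\ne j'$, only $O(|\ell|^2)$ conditions remain for each $\ell\ne0$.

The function $\Delta_{\ell\alpha\beta}-\nu\cdot\ell$ has Lipschitz constant $O(\delta|\ell|)$. Along the coordinate direction in which $|\ell_j|$ is largest, we therefore have

$$|\Delta(\nu)-\Delta(\nu')|\ge\frac{|\ell|}{2d}\,|\nu-\nu'|.$$

By Fubini's theorem, (10) removes a set of measure at most

$$C\gamma h\,(\operatorname{diam}\mathcal O)^{d-1}\sum_{\ell\neq0}|\ell|^2|\ell|^{-d-3}\le C\gamma h\,(\operatorname{diam}\mathcal O)^{d-1}.\tag{11}$$

Call $(\ell,\alpha,\beta)$ *resonant* if $\ell=0$ and $k_\alpha=k_\beta$. On the remaining compact set, every non-resonant divisor satisfies

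$$|\Delta_{\ell\alpha\beta}|\ge C^{-1}\gamma h\,(1+|k_\alpha-k_\beta|)(1+|\ell|)^{-d-3}.$$

Its Lipschitz constant is $O(1+|\ell|)$. So the norm of $1/\Delta_{\ell\alpha\beta}$, including the Lipschitz part, is at most

$$\frac{C\,(1+|\ell|)^{2d+7}}{\gamma h^2\,(1+|k_\alpha-k_\beta|)}.\tag{12}$$

*Step 2: the homological equation.* Let $\widehat{\mathcal N}$ be the resonant part of $\Pi P$. It consists of the $\theta$-averages of $P^0$, of the $I$-component of $P^1$, of the $(I,I)$-block of $P^2$, and of the other diagonal entries of $P^2$.

By the symmetry $\mathcal S$, the function $P^I(\theta,I,0,0)$ is odd in $\theta$, so the averages involving $I$ vanish. The averaged entries at $(z_j,z_j)$ and $(\tilde z_j,\tilde z_j)$ are opposite by $\mathcal S$ and conjugate by reality. Hence they are purely imaginary. So $\widehat{\mathcal N}$ is a normal form, and $|\widehat{\mathcal N}|\le\mu$ by Cauchy's estimate.

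We seek an affine $G$ with no resonant part such that

$$dG\,\mathcal N-d\mathcal N\,G=\Pi P-\widehat{\mathcal N}.\tag{13}$$

For the non-resonant Fourier coefficients this means

$$\mathrm i\,\omega\cdot\ell\;G^0_\ell=P^0_\ell,\qquad\mathrm i(\omega\cdot\ell-\Omega_\alpha)G^1_{\ell\alpha}=P^1_{\ell\alpha},\qquad\mathrm i\Delta_{\ell\alpha\beta}G^2_{\ell\alpha\beta}=P^2_{\ell\alpha\beta}.\tag{14}$$

The solution is unique. Since $\mathcal N$ and the right side of (13) are admissible, uniqueness implies that $\Phi=\mathrm{id}+G$ is symmetric.

To bound $G^2_\ell$, normalize the coordinate vectors of $E$. The rows of a bounded operator $A$ have norm at most $\|A\|$. By Cauchy–Schwarz,

$$\sum_\alpha\Big(\sum_\beta\frac{|A_{\alpha\beta}||\zeta_\beta|}{1+|k_\alpha-k_\beta|}\Big)^2\le\|A\|^2\sum_{\alpha,\beta}\frac{|\zeta_\beta|^2}{(1+|k_\alpha-k_\beta|)^2}\le C\|A\|^2\|\zeta\|^2 .$$

The coefficients $P^0_\ell,\ P^1_\ell/r,\ P^2_\ell$ have norm at most $\mu e^{-\sigma|\ell|}$. By (12), the coefficients $G^0_\ell,\ G^1_\ell/r,\ G^2_\ell$ therefore have norm at most

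$$C\mu\gamma^{-1}h^{-2}(1+|\ell|)^{2d+7}e^{-\sigma|\ell|}.$$

By (14), $\Omega G^1_\ell/r$ and $[\Omega,G^2_\ell]$ obey the same bound with one more factor $1+|\ell|$. This controls the coefficients in $E_2$. Summing the Fourier series gives the following, with $\kappa=3d+11$:

$$G\text{ and }dG\text{ have norm at most }g:=Ch^{-\kappa}\mu/\gamma\ \text{ on }D(\sigma-h,r),\tag{15}$$

for both $E$ and $E_2$.

*Step 3: the new perturbation.* Suppose $g\le h$. Since $\mathcal N\circ\Phi=\mathcal N+d\mathcal N\,G$, equation (13) gives, for $\zeta\in E_2$,

$$\Phi^*(\mathcal N+P)=\mathcal N+\widehat{\mathcal N}+P_+,$$

$$P_+=(P-\Pi P)+(1+dG)^{-1}\Big[P\circ\Phi-P-dG\,\big(\widehat{\mathcal N}+P-\Pi P\big)\Big].\tag{16}$$

Formula (16) contains no unbounded operator, and it defines an admissible field for $\zeta\in E$.

For $0\le t\le1$, the map $\mathrm{id}+tG$ sends $D(\sigma-2h,r/2)$ into $D(\sigma-h,3r/4)$. There Cauchy's estimates give $dP=O(\mu/h)$ and $d^2P=O(\mu/h^2)$. Write

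$$P\circ\Phi-P=\int_0^1dP(\mathrm{id}+tG)\,G\,dt .$$

Its norm is $O(\mu g/h+\mu g^2/h^2)=O(\mu g/h)$, where $d^2P$ enters only in the Lipschitz part. So the second term of (16) is $O(\mu g/h)$ in the norm with weight $r$.

Let $0<\eta\le\frac12$. Passing to the weight $\eta r$ costs at most a factor $1/\eta$. The components of $P-\Pi P$ vanish at $\zeta=0$ to orders one and two respectively, so $\|P-\Pi P\|_{\sigma,\eta r}\le C\eta\mu$. Altogether, for some $C_0\ge1$,

$$\|P_+\|_{\sigma-2h,\eta r}\le C_0\Big(\eta+\frac g{\eta h}\Big)\mu.\tag{17}$$

*Step 4: iteration.* Return to the data of the theorem. Set

$$q=2^{-\kappa-2},\quad\eta=\frac q{2C_0},\quad h_n=2^{-n-2},\quad\sigma_n=\sigma+2^{-n},\quad r_n=\eta^n,\quad\mu_n=q^n\mu .$$

The corresponding numbers in (15) satisfy $g_n/h_n\le C2^{-n}\mu/\gamma$. For small $\delta$ we thus have $g_n\le h_n$, and the factor in (17) is at most $q$. By induction we obtain symmetric maps $\Phi_n$ and fields $\mathcal N_n+P_n$, on decreasing compact parameter sets, with

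$$\|P_n\|_{\sigma_n,r_n}\le\mu_n,\qquad|\mathcal N_{n+1}-\mathcal N_n|\le\mu_n .$$

In particular $|\mathcal N_n-\mathcal N_0|\le2\mu$, as each step requires.

On the intersection of the parameter sets, $\mathcal N_n$ converges to a normal form $\mathcal N_*$. Impose (10) once more, for $\mathcal N_*$ with $h=\frac14$, and call the resulting set $\mathcal O_*$. Summing (11) gives the measure estimate.

Because $G_n$ is affine, (15) controls it on domains of fixed size. The map $\Phi_n$ sends $D(\sigma_{n+1},1+2^{-n-1})$ into $D(\sigma_n,1+2^{-n})$. For each $\nu$, both $G_n$ and $dG_n$ are $O(g_n)$ there in the norm with weight $1$. Hence $\Phi^n=\Phi_0\circ\dots\circ\Phi_{n-1}$ satisfies

$$\|d\Phi^n\|\le\prod_k(1+Cg_k)\le2,\qquad\|\Phi^{n+1}-\Phi^n\|\le Cg_n .$$

So $\Phi^n$ converges on $D(\sigma,1)$, for both $E$ and $E_2$, to a map $\Phi$ with the stated bounds.

On the domain $D(\sigma,\frac12)$ of $E_2$, the fields $(\Phi^n)^*(\mathcal N_0+P)$ therefore converge locally uniformly, with values in $\mathbb C^d\times E$, to $\Phi^*(\mathcal N_0+P)$. Their affine parts are $\mathcal N_n+\Pi P_n$, which tend to $\mathcal N_*$.

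Finally, formulas (10), (14) and (16) do not involve the weights, and neither do the constants. This proves the last assertion. ∎

## 5. Proof of Theorem 1

### 5.1 Applying Theorem 5

For $\xi\in\varepsilon^2[\frac12,\frac32]^d$, substitute in (7)

$$w_j=\sqrt{\xi_j}\,(1+\varepsilon I_j)\,e^{\mathrm i\theta_j}\quad(j\in S),\qquad w_j=\varepsilon^2z_j\quad(j\notin S),$$

and complexify by replacing $\bar z$ with $\tilde z$. We work on $D(\sigma+4,1)$, with both the analytic weights $e^{(\sigma+3)j}j^s$ and the Sobolev weights $j^s$. Put

$$\nu_j=j^2+\tfrac14p(j^2)\xi_j,\qquad\beta_\xi=-\tfrac12\sum_{k\in S}b_0(k^2)\xi_k,\qquad m_\xi=1-\tfrac12\sum_{k\in S}b_1(k^2)\xi_k .$$

Since $p(j^2)\ne0$ on $S$, the map $\xi\mapsto\nu$ is an affine bijection onto a box $\mathcal O$ whose sides are of order $\varepsilon^2$. This is the only use of that hypothesis.

On our domain $w=O(\varepsilon)$, and $|w_j|^2=\xi_j+O(\varepsilon^3)$ for $j\in S$. For $s\ge3$, the modes outside $S$ contribute $O(\varepsilon^4)$ to the bracket in (7), uniformly in $j$. The remainder $R=O(\varepsilon^5)$ contributes $O(\varepsilon^4)$ to the $\theta$-component and $O(\varepsilon^3)$ to the $\zeta$-component. Hence

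$$\mathcal Y=\mathcal N_0+\beta_\xi\mathcal R+P,\qquad P=O(\varepsilon^3),\qquad m=m_\xi+O(\varepsilon^3),$$

where $\mathcal R=(\mathbf 1,0,\mathrm iz,-\mathrm i\tilde z)$ generates $\mathcal R_t$. Rotations and conjugation of $w$ correspond to $\mathcal R_t$ and $\mathcal S$, so $P$ is admissible.

These bounds persist for complex $\xi$ within distance $\varepsilon^2/4$ of the cube. By Cauchy's estimate, $P$ has Lipschitz constant $O(\varepsilon)$ in $\nu$. Choose $\gamma=\varepsilon^{5/2}$. Then we may take $\mu=C\varepsilon^3$, so that $\mu/\gamma=O(\varepsilon^{1/2})$.

Theorem 5 applies, with $\sigma+3$ in place of $\sigma$. The excluded set has relative measure $O(\gamma/\varepsilon^2)=O(\varepsilon^{1/2})$.

Since $\Phi$ is symmetric, $\Phi^*\mathcal R=\mathcal R$. Write $\mathcal N_*+\beta_\xi\mathcal R=(\omega,\mathrm i\Omega\zeta)$. In the coordinates given by $\Phi$, equation (6) becomes

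$$\dot\theta=m(\theta,\zeta)\big(\omega+O(\zeta)\big),\qquad\dot\zeta=m(\theta,\zeta)\big(\mathrm i\Omega\zeta+O(\zeta^2)\big).\tag{18}$$

Because $\Phi^*\mathcal N_0$ is affine, the remainders are the components of $(1-\Pi)\Phi^*P$. They are therefore bounded and analytic near $\zeta=0$ in $E$.

### 5.2 The change of time

The torus $\zeta=0$ is invariant. On it $\dot\theta=m_0(\theta)\omega$, where $m_0=m(\cdot,0)=m_\xi+O(\varepsilon^3)$.

By symmetry, $m_0$ is real, even, and invariant under $\theta\mapsto\theta+t\mathbf 1$. So $1/m_0$ contains only Fourier modes with $\ell\cdot\mathbf 1=0$. For these modes $\omega\cdot\ell=\omega_*\cdot\ell$, which Theorem 5 bounds from below.

Let $\bar m=1/\langle1/m_0\rangle=m_\xi+O(\varepsilon^3)$. The equation

$$\omega\cdot\partial_\theta\tau=\bar m/m_0-1$$

then has a real odd solution $\tau=O(\varepsilon^3/\gamma)=O(\varepsilon^{1/2})$ on $|\operatorname{Im}\theta|_\infty<\sigma+2$. The map $\varphi=\theta+\tau(\theta)\omega$ has an odd holomorphic inverse $\theta=\varphi+O(\varepsilon^{1/2})$ on $|\operatorname{Im}\varphi|_\infty<\sigma+1$. On the torus,

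$$\dot\tau=\bar m-m_0,\qquad\dot\varphi=\bar m\,\omega=:\omega^\infty.\tag{19}$$

Moreover,

$$\omega_j^\infty=m_\xi(\nu_j+\beta_\xi)+O(\varepsilon^3)=j^2+(M\xi)_j+O(\varepsilon^3).$$

### 5.3 Proof of (a)

Let $\Psi(\varphi,\zeta)$ be the unknown $w$ of (6), expressed in the coordinates $(\varphi,\zeta)$. Use the analytic weights. Then $\Psi(\varphi,0)$ is holomorphic in $\varphi$, with values in the complexification of $H^{\sigma+3,s}_{\rm odd}$, and

$$\Psi(\varphi,0)=\sum_{j\in S}\sqrt{\xi_j}\,e^{\mathrm i\varphi_j}\sin jy+O(\varepsilon^{3/2}).$$

Item 2 of Proposition 3 gives functions

$$U_0(\varphi,y)=\Psi(\varphi,0)(y)+O(\varepsilon^3),\qquad \chi(\varphi,y)=y+O(\varepsilon^2),$$

holomorphic for $|\operatorname{Im}\varphi|_\infty<\sigma+1$ and $|\operatorname{Im}y|<\sigma+3$. So $x=\chi(\varphi,y)$ has a holomorphic solution $y(\varphi,x)=x+O(\varepsilon^2)$ for $|\operatorname{Im}x|<\sigma+1$. Define

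$$v(\varphi,x)=U_0\big(\varphi,y(\varphi,x)\big).$$

By (5) and (19), $v(\omega^\infty t,x)$ solves (1). It has the stated expansion and is odd in $x$. All the maps used respect the reversing symmetry, so $v(-\varphi,x)=\overline{v(\varphi,x)}$.

For $j\in S$, the $j$-th sine coefficient of $v$ is $\sqrt{\xi_j}\,(e^{\mathrm i\varphi_j}+O(\varepsilon^{1/2}))$ in $C^1(\mathbb T^d)$. Hence $v$ is an embedding.

### 5.4 Proof of (b)

Now use the Sobolev weights. By (18) and (19), the linearized equation in the coordinates $(\varphi,\zeta)$ is

$$\tfrac d{dt}\delta\varphi=\mathcal K_0(\omega^\infty t)\,\delta\zeta,\qquad\tfrac d{dt}\delta\zeta=\mathrm i\,m_0\,\Omega\,\delta\zeta,$$

with $\mathcal K_0$ bounded on $E$. The operator $e^{\mathrm i\tau\Omega}$ is unitary and preserves real points. By (19), $\hat\zeta=e^{\mathrm i\tau\Omega}\delta\zeta$ satisfies $\frac d{dt}\hat\zeta=\mathrm i\bar m\Omega\hat\zeta$. This is the system in (b), with $\Omega_j^\infty=\bar m\Omega_j$.

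Identify the real points of $E$ with $\mathbb R^d\times H^s_\perp$. The conjugating map is

$$\mathcal T(\varphi)=d\Gamma\big(v(\varphi,\cdot)\big)^{-1}\,d\Psi(\varphi,0)\,\operatorname{diag}\big(1,e^{-\mathrm i\tau\Omega}\big).$$

By Proposition 3 and Theorem 5, each factor is an isomorphism at the regularities $s$ and $s+2$. Each is strongly continuous in $\varphi$, with bounds uniform in $\varphi$. The conjugation therefore holds for solutions in $C^0(\mathbb R,H^{s+2})\cap C^1(\mathbb R,H^s)$, and the flow extends to $H^s$ by density.

### 5.5 Proof of (c), and the Cantor set

Let $\mathbf n=(j^2)_{j\in S}$ and $M'_{jk}=M_{jk}+\frac12j^2b_1(k^2)$. Then $\omega-\mathbf n-M'\xi=\omega_*-\nu$ has Lipschitz constant $O(\varepsilon^{1/2})$.

If $M$ is invertible, there is $c>0$ such that every $\ell\ne0$ satisfies $|\mathbf n\cdot\ell|\ge c|\ell|$ or $|M'^{\,T}\ell|\ge c|\ell|$. In the first case $|\omega\cdot\ell|\ge c|\ell|/2$ for small $\varepsilon$. In the second case, the Fubini argument used for (11) gives $|\omega\cdot\ell|\ge\gamma|\ell|^{-d-2}$ outside a set of total relative measure $O(\varepsilon^{1/2})$. After removing this set, $\omega^\infty=\bar m\omega$ is Diophantine.

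Finally, a compact set of positive measure contains Cantor sets of measure arbitrarily close to its own. Choose $\mathcal C_\varepsilon$ to be such a subset of the remaining parameters. ∎

## 6. The frequency matrix

**Proof of Proposition 2.** Regard the squares of the sites as independent variables $X_1,\dots,X_d$. The matrix $B(X_j,X_k)$ has rank at most two. Expanding in principal minors gives

$$\frac{\det(4M)}{\prod_jp(X_j)}=1-2\sum_j\frac{B(X_j,X_j)}{p(X_j)}+4\sum_{j<k}\frac{(X_k-X_j)\big(b_0(X_j)b_1(X_k)-b_0(X_k)b_1(X_j)\big)}{p(X_j)\,p(X_k)} .$$

Under (E) this vanishes identically.

Conversely, suppose it vanishes identically. Setting all the variables equal gives $p(X)=2dB(X,X)$, so the first two terms cancel. Setting $X_2=\dots=X_d$ then gives $b_0(X_1)b_1(X_2)=b_0(X_2)b_1(X_1)$. Hence $b_0$ and $b_1$ are linearly dependent. ∎

**The exception cannot be removed.** Suppose $v(\omega t,x)$ solves (1) and

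$$v=\sum_{j\in S}\sqrt{\xi_j}\,e^{\mathrm i\varphi_j}\sin jx+o(\varepsilon)\quad\text{in }C^2 .$$

Project (1) on $e^{\mathrm i\varphi_j}\sin jx$ and use the table in Section 3. This gives $\omega_j=j^2+(M\xi)_j+o(\varepsilon^2)$. So on parameter sets whose relative measure is bounded below, the frequency matrix can only be $M$.

Now take $f=|u_x|^2u+(1-2d)\,u_x^2\bar u$. It satisfies (H1)–(H4) and belongs to none of the three resonant families of [FP]. Here $p(X)=2dX$ and $B(X,Y)=Y$, so

$$M_{jk}=\tfrac12(d\,\delta_{jk}-1)\,k^2 .$$

This matrix annihilates $(k^{-2})_{k\in S}$ for every $S$. The invertibility assertion of [FP] therefore fails for this equation. Theorem 1 still gives analytic, linearly stable invariant tori for every $S$.

**A check on the formulas.** As observed in [FP], requiring $u+|u|^2u$ to solve the linear Schrödinger equation gives an equation of the form (1) whose small solutions are all periodic. Its nonzero cubic coefficients are $a_3=4$ and $a_6=a_7=2$; two of these signs are misprinted in [FP]. Our formulas give $p=b_0=b_1=0$, and hence $M=0$, as they must.
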